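\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\LL{\mathbb L}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\e{\varepsilon}
\def\l{\lambda}
\def\s{\sigma}
\def\g{\gamma}
\def\k{\kappa}
\def\de{\delta}
\def\om{\omega}
\def\pa{\partial}
\def\d{\mathrm d}
\def\len{\operatorname{length}}
\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The best constant in the quantitative honeycomb theorem]{The order of the best constant in the quantitative honeycomb theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

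\begin{document}

\begin{abstract}
We determine, up to universal factors and on every torus tiled by regular hexagons, the best constant in the quantitative honeycomb theorem of Caroccia and Maggi. It depends on the arithmetic of the torus: for $N$ cells it has order $N^{-3}$ on most well-proportioned rectangular tori, and $N^{-4}$ in the worst case. We also find the exact isoperimetric tilings of an open set of flat tori, and prove a stability inequality at every length scale whose constant does not depend on the torus.
\end{abstract}

\maketitle

\section{Introduction}
Regular hexagons divide the plane into regions of equal area with the least possible perimeter. This old conjecture was proved by Hales \cite{H}. Caroccia and Maggi \cite{CM} then showed that, on a torus tiled by regular hexagons, the excess perimeter of a tiling controls its squared distance from the honeycomb. Their constant is obtained by contradiction on each torus separately, with no information on how it behaves as the torus varies. We determine this behavior.

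We identify the plane with $\C$. Let $\T=\C/\Lambda$ be a flat torus with integer area $N\ge2$, diameter $D$, and systole $s=\min\{|z|:z\in\Lambda\setminus\{0\}\}$. A \emph{unit-area tiling} $\E=\{\E(h)\}_{h=1}^N$ is a partition of $\T$, up to null sets, into sets of finite perimeter and area one, called chambers. Chambers need not be connected. Set
\[
P(\E)=\frac12\sum_{h=1}^NP(\E(h)),\qquad \d(\E,\F)=\frac12\sum_{h=1}^N|\E(h)\Delta\F(h)|,
\]
and
\[
\l=12^{1/4},\qquad \ell=\l/3,\qquad d_0=\sqrt3\,\ell,\qquad \om=e^{2\pi i/3},\qquad \LL=d_0\,\Z[\om].
\]
The Voronoi cells of $\LL$ are unit-area regular hexagons of side $\ell$, and they form the \emph{planar honeycomb}. A \emph{honeycomb of $\T$} is the projection of a $\Lambda$-invariant rigid image of the planar honeycomb, with any labeling of its cells. If $\T$ has a honeycomb, let $\alpha(\E)$ be the minimum of $\d(\E,\H)$ over all honeycombs $\H$ of $\T$, and let $\k(\T)$ be the largest constant such that
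\begin{equation}\label{CM}
P(\E)\ge\l N\,\big\{1+\k(\T)\,\alpha(\E)^2\big\}\qquad\text{for every unit-area tiling $\E$.}
\end{equation}
The main result of \cite{CM} is the positivity of this constant (see Remark \ref{rem amend}) for the rectangular tori $\T_{p,q}$ with $p$ rows and $q$ columns of hexagons. Here $p$ is even, $q\ge2$, $N=pq$ and $\Lambda=qd_0\,\Z+\frac32ip\ell\,\Z$.

Call a real-linear map $Mz=az+b\bar z$ \emph{admissible} if $\det M=|a|^2-|b|^2=1$ and $\Lambda\subset M\LL$. The number $|b|$ measures the strain of the lattice $M\LL$, and it vanishes exactly when $M$ is a rotation. Only finitely many admissible maps have $|b|$ below a given bound, so we can define
\[
m(\T)=\min\{|b|:\ M\text{ admissible},\ b\ne0\},\qquad \theta(\T)=\min\Big\{m(\T),\frac1D\Big\}.
\]
Throughout the paper $c$ and $C$ are positive \emph{universal} constants, and $f\asymp g$ means $cg\le f\le Cg$.

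\begin{theorem}\label{thm main}
Assume that $\T$ has a honeycomb. If $s>\l$, then
\begin{equation}\label{main}
\k(\T)\asymp\frac{\theta(\T)^2}{N^2}\,.
\end{equation}
Moreover, for every unit-area tiling $\E$ there is a honeycomb $\H$ of $\T$ with
\begin{equation}\label{main l2}
P(\E)-P(\H)\ge c\,\theta(\T)^2\sum_{h=1}^N|\E(h)\Delta\H(h)|^2.
\end{equation}
If $s\le\l$, then \eqref{CM} holds with no positive constant.
\end{theorem}

\begin{remark}\label{rem amend}
Two amendments to \cite[Theorem 1.1]{CM}, as stated in the arXiv version, are built into this formulation. First, the distance is taken there only from the translates of one honeycomb, but a torus may have others. For instance $\T_{14,7}$ does, since $7\LL$ lies in the rotated lattice $\frac17(1+4\sqrt3\,i)\LL\ne\LL$. Second, $p=2$ has to be excluded: then $s=\l$, and $N$ parallel strips have the same perimeter as the honeycomb. All the other tori $\T_{p,q}$ have $s>\l$.
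\end{remark}

The two terms in $\theta(\T)$ correspond to two cheap ways of leaving the honeycombs: a long shear wave, and a slightly strained lattice that happens to fit the torus. The second one makes $\k(\T)$ an arithmetic quantity.

\begin{theorem}\label{thm arith}
{\rm(i)} If $s>\l$ and $\Lambda\subset g\LL$ for an integer $g\ge1$, then
\[
c\,g^2N^{-4}\le\k(\T)\le C\,N^{-3}.
\]
In particular, $\k(\T_{p,p})\asymp N^{-3}$ for $p\ge4$.

{\rm(ii)} If $p\ge4$ and $q^2-3(p/2)^2=1$, that is, if $(p,q)=(8,7),(30,26),(112,97),\dots$, then $\k(\T_{p,q})\asymp N^{-4}$.

{\rm(iii)} If $X\ge4$ and $\e>0$, the proportion of the tori $\T_{p,q}$ with $p,q\in[X,2X]$ for which $\k(\T_{p,q})<\e^2N^{-3}$ is at most $C(\e+X^{-1/6})$.
\end{theorem}

Theorem \ref{thm main} follows from a result in which $\T$ need not have a honeycomb. When $s\ge2$, every admissible $M$ with $|b|\le1/10$ defines a unit-area tiling $\H_M$ by the $M\LL$-translates of a hexagon with angles of $120$ degrees, and
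\begin{equation}\label{PHM}
P(\H_M)=\l N\sqrt{1+|b|^2};
\end{equation}
see Section \ref{sec small}. The honeycombs of $\T$ are the translates of the $\H_M$ with $b=0$.

\begin{theorem}\label{thm small}
There is a universal $\de_0>0$ with the following property. If $s\ge2$ and $\E$ is a unit-area tiling with $P(\E)\le\l N+\de_0$, then there are an admissible $M$ with $|b|\le1/10$, a vector $v$, and a labeling of $\H_M$ such that
\[
P(\E)\ge P(\H_M)+\frac c{D^2}\sum_{h=1}^N|\E(h)\Delta(v+\H_M(h))|^2.
\]
\end{theorem}

\begin{corollary}\label{cor exact}
Let $s\ge2$, and let $m_0\ge0$ be the least value of $|b|$ over all admissible maps. If $Nm_0^2\le\de_0$, then the least perimeter of a unit-area tiling of $\T$ is $\l N\sqrt{1+m_0^2}$, and the minimizers are the translates of the $\H_M$ with $|b|=m_0$.

In particular, let $x+y\sqrt3=(2+\sqrt3)^n$ with $x,y\in\Z$ and $n$ large. Then the least perimeter of a partition of the unit square torus into $2xy$ equal areas is exactly $(2+\sqrt3)^n$.
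\end{corollary}

Finally, the dependence on the torus disappears if we compare with honeycombs on disks of a given radius. For $y\in\C$, let $\E[y]$ be the chamber containing the projection of $y$. If $\K$ is a rigid image of the planar honeycomb, let $\K[y]\subset\T$ be the projection of the cell of $\K$ containing $y$. Set
\[
\alpha_R(\E;x)=\inf_\K\frac1{\pi R^2}\int_{B_R(x)}|\E[y]\Delta\K[y]|\,dy.
\]

\begin{theorem}\label{thm scales}
If $s\ge2$, then for every unit-area tiling $\E$ and every $R\ge1$,
\[
P(\E)\ge\l N\,\Big\{1+\frac c{R^2}\,\frac1N\int_\T\alpha_R(\E;x)^2\,dx\Big\}.
\]
\end{theorem}

The factor $R^{-2}$ is optimal; see Remark \ref{rem R}. We do not compute the universal constants, one of which comes from a finite-dimensional compactness argument.

After \cite{CM}, the closest work is that of Caroccia, DeMason and Maggi \cite{CDM}. They bound the number of defects of a planar cluster, and the distance of its individual chambers from regular hexagons, with constants independent of $N$. They make topological assumptions and assume a lower bound on the areas of cells with at most six sides. Theorem \ref{thm scales} is a periodic counterpart that needs no such assumptions and also controls how the chambers fit together. Nobili and Novaga \cite{NN} study the stability of the honeycomb for almost equal areas and fixed $N$. For point charges with Coulomb interaction, Muratov and Simon \cite{MS1,MS2} have announced results parallel to Theorem \ref{thm small} and Corollary \ref{cor exact}. These include a Korn-type inequality that separates an affine strain from a periodic displacement, and lattice minimizers on a sequence of square tori. They also take account of multiple compatible rotations. Tilings of tori by equiangular hexagons appear, for example, in \cite{Co,BL}.

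We use no regularity theory. Instead we delete edges from a polygonal approximation of $\E$ so as to minimize a penalized length. This combines the removal of small cells in \cite[Remark 2.7]{H} with the idea of the selection principle \cite{CL}, and the penalty keeps track of the original chambers. We then sum a hexagonal inequality over the faces and use Euler's formula, following Fejes T\'oth and Hales (see \cite{H,CDM}). A modification of Hales' edge weights lets us include faces that wrap around the torus. Below a universal threshold the network has no defects. It can then be calibrated in the classical way (see \cite{PP}), and the calibration error controls the displacement of the vertices.

Section \ref{sec hales} contains the modified hexagonal inequality, and Section \ref{sec net} the construction of the network. Theorem \ref{thm small} and Corollary \ref{cor exact} are proved in Section \ref{sec small}, and the other theorems in Section \ref{sec end}.

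\section{A variant of Hales' hexagonal isoperimetric inequality}\label{sec hales}

In this section an \emph{edge} $e$ is an oriented plane curve made of finitely many segments or circular arcs. We write $L_e$ for its length, $\ell_e$ for the length of its chord, and $x_e$ for the signed area enclosed by $e$ followed by the reversed chord. A \emph{$k$-gon} $\g$ is a closed curve made of $k\ge1$ consecutive edges; self-intersections and coincident vertices are allowed. Its length $L$ and signed area $A$ satisfy $L^2\ge4\pi|A|$.

Let $\tau(x)=\max\{-1/2,\min\{x,1/2\}\}$. Dido's inequality $L_e^2\ge2\pi|x_e|$ and the bound $|\tau(x)|\le\sqrt{|x|/2}$ give
\begin{equation}\label{dido}
\l\,|\tau(x_e)|\le0.53\,L_e.
\end{equation}
Set $\s=0.0505$ and $T=\sum_e\tau(x_e)$. Hales' inequality \cite[Theorem 4]{H} states that, if $k\ge2$ and $A\ge2\pi/(\sqrt3k^2)$, then
\begin{equation}\label{hales}
J(\g):=L+\l T+\s(k-6)-2\l\min\{1,A\}\ge0,
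\end{equation}
with equality only for a unit-area regular hexagon whose edges are its six sides.

We lower the weight $\l\tau(x_e)$ on long edges. The circular arc $\hat e$ with the same endpoints and signed area as $e$ has length $\hat L_e\le L_e$. Let $2\phi_e\in[0,2\pi]$ be the angle through which it turns, and define
\[
t_e^*=\s+\hat L_e\Big(\s+\frac{\l\phi_e}{24}\Big),\qquad
t_e=\operatorname{sign}(x_e)\min\{\l|\tau(x_e)|,t_e^*\},\qquad w_e=L_e+t_e+\s.
\]
Reversing $e$ changes the sign of $t_e$. For a $k$-gon $\g$ we set
\[
J^*(\g)=\sum_{e}w_e-6\s-2\l\min\{1,A\}.
\]

\begin{lemma}\label{lem edge}
Every edge satisfies $w_e\ge\max\{\s,\ 0.7\,L_e,\ 0.933\,\ell_e\}$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{dido}. With $\phi=\phi_e\le\pi$, the inequality $t_e\ge-t_e^*$ gives
\[
w_e\ge(L_e-\hat L_e)+\hat L_e\,(0.9495-0.0776\,\phi)\ge0.7\,L_e.
\]
The product formula for the sine gives $\ell_e=\hat L_e\sin\phi/\phi\le\hat L_e(1-\phi^2/\pi^2)$. The last bound follows because
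\[
0.9495-0.0776\,\phi-0.933\,(1-\phi^2/\pi^2)\ge0.0165-0.0776\,\phi+0.0945\,\phi^2,
\]
and this quadratic has negative discriminant.
\end{proof}

An \emph{$\e$-hexagon} is a $6$-gon with $L_e-\ell_e\le\e$ for each edge, whose vertices are within $\e$ of the counterclockwise ordered vertices of a unit-area regular hexagon.

\begin{proposition}\label{prop gap}
Let $\g$ be a $k$-gon with $A>0$ and $L_e\le3\min\{1,A\}$ for each edge. Then $J^*(\g)\ge0$. For every $\e>0$ there is $c(\e)>0$ such that $J^*(\g)\ge c(\e)$ unless $\g$ is an $\e$-hexagon.
\end{proposition}

\begin{proof}
\emph{Step one}: Replace each edge $e$ by $\hat e$. If $t_e<\l\tau(x_e)$, so that $x_e>0$ and $t_e=t_e^*$, also divide $\hat e$ into $n=\lceil\hat L_e\rceil+1$ equal arcs. An arc of length $l$ turning by $2\phi$ bounds with its chord the area $l^2(2\phi-\sin2\phi)/(8\phi^2)\le l^2\phi/6$. Since $n^2\ge4\hat L_e$, the area $x'$ of each piece satisfies
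\[
\l nx'+(n-1)\s\le\frac{\l\hat L_e^2\phi_e}{6n^2}+\s(\hat L_e+1)\le t_e^*.
\]
We obtain a $\hat k$-gon $\hat\g$ made of circular arcs, with the same area $A$, such that
\begin{equation}\label{JJ}
J^*(\g)\ge J(\hat\g)+\sum_e(L_e-\hat L_e).
\end{equation}
From now on $L$ and $T$ refer to $\hat\g$. From $2\sqrt{\pi A}\le L\le3\hat k\min\{1,A\}$ we get $\hat k\ge2$ and $\sqrt A\ge1.18/\hat k$. Let $y$ be the sum of $|x_e|$ over the arcs of $\hat\g$ with $x_e<0$. Reflecting these arcs across their chords gives
\begin{equation}\label{reflect}
L^2\ge4\pi(A+2y).
\end{equation}

\emph{Step two}: We show that $J(\hat\g)\ge0.08$ if $A<2\pi/(\sqrt3\hat k^2)$.

If $\hat k=2$, then $1/3<A<1$, and $A$ is the sum of the two numbers $x_e$. When $y\le1/4$ we have $T\ge1/4$, so $J(\hat\g)\ge2\sqrt\pi-2\l+\l/4-4\s>0.08$. When $y>1/4$ we have $T\ge0$ and $L^2\ge6\pi A$, so $J(\hat\g)\ge(\sqrt{6\pi}-2\l)\sqrt A-4\s>0.1$.

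If $\hat k\ge3$, then $A<0.404$ and $L_0:=2\sqrt{\pi A}<2.3$. We have $L+\l T\ge L_0$. For $L\ge10$ this follows from \eqref{dido}, and for $L\le10$ it follows from \eqref{reflect}, which gives $\l y\le\l(L^2-L_0^2)/(8\pi)\le L-L_0$. Hence
\[
J(\hat\g)\ge\sqrt A\,(2\sqrt\pi-2\l\sqrt A)+\s(\hat k-6)\ge\frac{1.38}{\hat k}+\s\hat k-6\s>0.2.
\]

\emph{Step three}: In the remaining case \eqref{hales} applies, so $J^*(\g)\ge0$. By \eqref{dido}, the condition $J(\hat\g)\le1$ bounds both $L$ and $\hat k$. Parametrize $\hat\g$ by its vertices, modulo translations, and by the numbers $x_e$. The conditions $J\le1$ and $A\ge2\pi/(\sqrt3\hat k^2)$ then define a compact set on which $J$ is continuous.

By the equality case of \eqref{hales}, if $J(\hat\g)$ is small then $\hat k=6$, the vertices are close to those of a unit-area regular hexagon, and the arcs are almost straight. Every vertex of $\hat\g$ is then a corner, so no arc was divided in step one. The conclusion follows from \eqref{JJ}.
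\end{proof}

The next lemma is a version of the quantitative Hales inequality in \cite[Section 3]{CM}. It is needed only for Theorem \ref{thm scales}. We use \cite[Proposition 2.1]{CM}: if $\Pi$ is a convex unit-area hexagon, the squared Hausdorff distance from $\pa\Pi$ to the boundary of a suitable unit-area regular hexagon is at most $C(P(\Pi)^2-4\l^2)$.

\begin{lemma}\label{lem quad}
If $\e_0$ is a small universal constant and $\g$ is an $\e_0$-hexagon with vertices $v_j$, then some unit-area regular hexagon with counterclockwise vertices $v_j^*$ satisfies
\[
|A-1|+\sum_e(L_e-\ell_e)+\sum_j|v_j-v_j^*|^2\le C\,J^*(\g).
\]
\end{lemma}

\begin{proof}
The $x_e$ are small, so $t_e=\l x_e$. The convex hexagon $\Pi$ with vertices $v_j$ has area $A-\sum x_e$. Therefore
\[
J^*(\g)=\sum_e(L_e-\ell_e)+\big(P(\Pi)-2\l\sqrt{|\Pi|}\big)+\l|A-1|-\l\big(1-\sqrt{|\Pi|}\big)^2.
\]
The last term is at most $2(A-1)^2+8\sum x_e^2$ in absolute value. Also $\hat L_e-\ell_e=(6+o(1))x_e^2/\ell_e^3$ as $x_e\to0$, and $6/\ell^3>25$, so $L_e-\ell_e\ge20x_e^2$. Thus $CJ^*(\g)$ bounds each of the first three terms, and also $(|\Pi|-1)^2$. Now apply the quoted proposition to $\Pi/\sqrt{|\Pi|}$. Near a regular hexagon, the Hausdorff distance is comparable to the largest distance between corresponding vertices.
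\end{proof}

\section{The network associated with a tiling}\label{sec net}

A \emph{network} $\Gamma\subset\T$ is a finite union of segments with no points of degree one. Its \emph{vertices} are the points of degree at least three. Its \emph{edges} are the polygonal arcs between consecutive vertices, together with the closed components without vertices, which we call \emph{circles}. Its \emph{faces} are the components of $\T\setminus\Gamma$, and $k_F$ is the number of edges of the face $F$.

For $\e\le\e_0$, a face is \emph{$\e$-good} if it is a disk whose lifts are bounded by $\e$-hexagons. Let $\Pi_F$ then be the convex hexagon spanned by its vertices. Each edge $e$ lies, together with its chord, in an ellipse of area at most $C\sqrt{L_e-\ell_e}$ with foci at its endpoints. The winding numbers of $\pa F$ and $\pa\Pi_F$ agree outside these ellipses, so
\begin{equation}\label{ellipse}
|F\Delta\Pi_F|^2\le C\sum_{e\subset\pa F}(L_e-\ell_e).
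\end{equation}
We take $\e_0$ so small that good faces have diameter less than $2$, have area greater than $3/4$, and contain a disk of radius $1/4$.

Given a unit-area tiling $\E$, set $\mu(F)=\max_h|F\cap\E(h)|$, and let $h_F$ attain the maximum. Note that $\mu(F)\le\min\{1,|F|\}$.

\begin{proposition}\label{prop net}
Let $s\ge2$, let $\E$ be a unit-area tiling, and let $\de>P(\E)-\l N$. There are a network $\Gamma$ with edges of length at most $3$, and numbers $G(F)\ge0$ attached to its faces, such that
\begin{gather}
\len(\Gamma)+U\le\l N+\de,\qquad\text{where }U=\sum_F\big(|F|-\mu(F)\big),\label{net1}\\
\sum_FG(F)+2\s\sum_{v\text{ vertex}}(\deg v-3)\le2\de.\label{net2}
\end{gather}
For each $\e\in(0,\e_0]$ there is $c(\e)>0$, depending only on $\e$, such that
\begin{align}
G(F)&=J^*(\pa F)+2\big(|F|-\mu(F)\big)&&\text{if $F$ is $\e$-good},\label{good}\\
G(F)&\ge c(\e)\,(1+|F|+k_F)&&\text{otherwise}.\label{bad}
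\end{align}
In \eqref{good} both summands are non-negative.
\end{proposition}

\begin{proof}
\emph{Step one}: For a finite union of segments $\Gamma$, set
\[
I(\Gamma)=\len(\Gamma)+\sum_F\big(|F|-\mu(F)-\l\min\{1,|F|\}\big),
\]
the sum being over the components of $\T\setminus\Gamma$.

By \cite{BCG}, a finite partition of a bounded Lipschitz domain into sets of finite perimeter is an $L^1$-limit of polygonal partitions, with convergence of the perimeters. Apply this to $\E$ in a fundamental parallelogram whose boundary carries no perimeter. Traces are continuous under strict convergence in $BV$, so the interfaces created by identifying opposite sides have length tending to zero. The interfaces $\Gamma_0$ of the approximating partitions of $\T$ therefore satisfy $\len(\Gamma_0)\to P(\E)$ and $\sum_F\mu(F)\to N$. Fix one with $I(\Gamma_0)\le\de$.

Split $\Gamma_0$ into segments meeting only at their endpoints, and let $\Gamma$ minimize $I$ among the unions of some of these segments, the empty union included. Then $I(\Gamma)\le\de$, which implies \eqref{net1}.

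No segment of $\Gamma$ has the same face on both sides, since deleting it would decrease $I$. In particular $\Gamma$ is a network. Deleting an edge $e$ of a face $F$ merges $F$ with one neighbor, and changes $I$ by at most $-L_e+(1+\l)\min\{1,|F|\}$. Hence
\begin{equation}\label{short}
L_e\le3\min\{1,|F|\}\qquad\text{for every edge $e$ of $F$}.
\end{equation}
A contractible circle enclosing an area $B$ would give $2\sqrt{\pi B}\le3\min\{1,B\}$, which is impossible. So all circles are non-contractible.

\emph{Step two}: For an oriented edge that is not a circle, define $w_e$ by lifting it to the plane. For a circle set $w_e=L_e\ge2$. Each face $F$ is the interior of a compact surface, whose boundary components correspond to closed walks in $\Gamma$ with $F$ on their left. With this orientation of the edges, and with $\chi$ the Euler characteristic, set
\[
G(F)=\sum_{e\subset\pa F}w_e-6\s\chi(F)-2\l\min\{1,|F|\}+2\big(|F|-\mu(F)\big).
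\]
Suppose $\Gamma$ has $V$ vertices and $E$ edges other than circles. Then $\sum_F\chi(F)=E-V$. The numbers $t_e$ cancel in pairs, so
\[
\sum_FG(F)=2I(\Gamma)+2\s E-6\s(E-V)=2I(\Gamma)-2\s\sum_v(\deg v-3).
\]
This proves \eqref{net2}, and \eqref{good} holds by definition.

\emph{Step three}: We bound $G(F)$ from below. Recall that $\chi(F)\le0$ unless $F$ is a disk.

Suppose $F$ has genus zero and all its boundary walks are contractible. Then $F$ lifts to a bounded plane domain, whose outer boundary walk $\g$ has signed area at least $|F|$. By \eqref{short}, Proposition \ref{prop gap} applies to $\g$. If $F$ is a disk then $G(F)\ge J^*(\g)\ge0$, and $G(F)\ge c(\e)$ unless $F$ is $\e$-good. If $F$ is not a disk then $G(F)\ge6\s$.

Suppose some boundary walk is non-contractible. Then at least two are, since the homology classes of the walks add up to zero. Each such walk either is a circle or has chords of total length at least $s\ge2$. By Lemma \ref{lem edge}, $G(F)\ge4\cdot0.933-2\l>0.009$.

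Finally, suppose $F$ has genus one. Then it contains two simple closed curves crossing once. Their complement is a disk, so $\T\setminus F$ lifts to the plane and has perimeter at least $2\sqrt{\pi(N-|F|)}$. Since $N\ge\sqrt3s^2/2$, we have $N\ge4$. By Lemma \ref{lem edge},
\[
G(F)\ge2.48\sqrt{(4-|F|)^+}+2(|F|-1)^+-2\l>0.5.
\]
Here, by monotonicity outside $[1,4]$ and concavity inside, it suffices to check $|F|=1$ and $|F|=4$.

Thus $G(F)\ge0$ always, and $G(F)\ge c(\e)$ unless $F$ is $\e$-good. Since $w_e\ge\s$, we also have $G(F)\ge\s k_F+2|F|-C$. A convex combination of the last two bounds gives \eqref{bad}.
\end{proof}

\section{Tilings with small excess perimeter}\label{sec small}

We first construct $\H_M$. Color the vertices of the planar honeycomb black and white, so that the edges oriented from black to white are translates of $i\ell\om^j$, $j=0,1,2$. Given an admissible $M$, let $r=a/|a|$, and set $z^M=Mz$ for black vertices and $z^M=Mz-i\ell r^2\bar b$ for white ones. An edge $e$ of type $j$, from $z$ to $z'$, becomes
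\begin{equation}\label{HM}
(z')^M-z^M=l_j\,\xi_e,\qquad \xi_e=ir\om^j,\qquad l_j=\ell\,\big(|a|-2\Re(\bar rb\om^j)\big).
\end{equation}
Note that $l_0+l_1+l_2=\l|a|$. If $|b|\le1/10$ the $l_j$ are positive, and the cells become the $M\LL$-translates of a centrally symmetric equiangular hexagon. They tile the plane, and $\H_M$ is their projection. For $s\ge2$ adjacent cells project to different chambers, and \eqref{PHM} follows.

The next lemma is a discrete form of Hurwitz's Fourier argument for the isoperimetric inequality. Let $\zeta=e^{i\pi/3}$. For $u=(u_j)_{j\in\Z/6}$ in $\C^6$, let $Q(u)=\frac12\sum_j\Im(\bar u_ju_{j+1})$ be the signed area of the polygon with vertices $u_j$.

\begin{lemma}\label{lem fourier}
Let $|\xi|=1$, and write $f_j=u_{j+1}-u_j=(p_j+in_j)\,\xi\zeta^j$ with $p_j,n_j$ real. Then
\[
Q(u)+c\sum_j|f_j|^2\le C\sum_jn_j^2+C\Big(\sum_jp_j\Big)^2.
\]
\end{lemma}

\begin{proof}
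We may take $\xi=1$. Write $f_j=\sum_k\hat f_k\zeta^{jk}$, and similarly for $p_j$ and $n_j$. Then $\hat f_0=0$ and
\[
Q(u)=\frac32\sum_{k=1}^5\cot\Big(\frac{k\pi}6\Big)|\hat f_k|^2.
\]
The coefficients of $|\hat f_4|^2$ and $|\hat f_5|^2$ are negative. Since $\hat f_{1+k}=\hat p_k+i\hat n_k$ and $\overline{\hat f_{1-k}}=\hat p_k-i\hat n_k$, the other modes are
\[
\hat f_1=\hat p_0+i\hat n_0,\qquad\hat f_2=2i\hat n_1,\qquad\hat f_3=\overline{\hat f_5}+2i\hat n_2.
\]
The inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm small}]
Let $\e\le\e_0$ be a small universal constant, to be fixed in step three. Choose $\de_0\le\e^2$ with $4\de_0<\min\{c(\e),2\s\}$. Apply Proposition \ref{prop net} with $P(\E)-\l N<\de\le2\de_0$.

\emph{Step one}: By \eqref{net2}--\eqref{bad}, all faces are $\e$-good, all vertices have degree three, and $U\le\de$. Since $\mu(F)\ge|F|-U>1/2$, the map $F\mapsto h_F$ is injective. Since $\sum_F\mu(F)=N-U>N-1$, there are at least $N$ faces. So the map is bijective, and
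\begin{equation}\label{FE}
\sum_F|F\Delta\E(h_F)|=2U.
\end{equation}

Take a unit-area regular hexagon for each face, and glue these hexagons as the faces are glued. The resulting torus is flat, because three hexagons meet at each vertex. Its universal cover is the planar honeycomb, so it equals $\C/\Lambda'$ for a sublattice $\Lambda'\subset\LL$ of index $N$. We obtain an orientation-preserving homeomorphism $\Psi$ of $\C$ that maps the planar honeycomb onto the lift of $\Gamma$, and a linear map $M$ with $M\Lambda'=\Lambda$, such that
\[
\Psi(z+z')=\Psi(z)+Mz'\qquad\text{for }z'\in\Lambda'.
\]
Both lattices have covolume $N$, so $\det M=1$ and $M$ is admissible. The displacement $u(z)=\Psi(z)-z^M$, defined on the vertices, is $\Lambda'$-periodic. All sums below are over one period.

\emph{Step two}: For an edge $e$ of type $j$ from the black vertex $z$ to the white vertex $z'$, let $f_e=u(z')-u(z)$. The corresponding edge of $\Gamma$ has length $L_e$ and chord vector $\vec e=l_j\xi_e+f_e$, with $|\vec e\,|=\ell_e$. The three vectors $\xi_e$ at each vertex add up to zero. Hence $\sum_ef_e\cdot\xi_e=0$, and $\sum_e\vec e\cdot\xi_e=\l N|a|$. Inequality \eqref{net1} now reads
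\begin{equation}\label{calib}
U+\sum_e(L_e-\ell_e)+\sum_e\frac{|\vec e-\ell_e\xi_e|^2}{2\ell_e}\le\eta:=\l N+\de-\l N|a|.
\end{equation}
In particular $0\le\eta\le2\de_0$, and $|b|\le C\sqrt{\de_0}\le C\e$. We may thus assume $|b|\le1/10$.

Let $n_e=f_e\cdot i\xi_e=\vec e\cdot i\xi_e$. From \eqref{calib} and $|\ell_e-\ell|+|l_j-\ell|\le C\e$ we get
\begin{equation}\label{normal}
\sum_en_e^2\le C\eta,\qquad\max_e|f_e|\le C\e.
\end{equation}
From \eqref{ellipse}, \eqref{FE} and \eqref{calib} we get
\begin{equation}\label{areas}
\sum_F\big(|\Pi_F|-1\big)^2\le\sum_F|\Pi_F\Delta\E(h_F)|^2\le C\eta.
\end{equation}

\emph{Step three}: We claim that
\begin{equation}\label{korn}
\sum_e|f_e|^2\le C\eta.
\end{equation}
Fix a face $F$, and let $H_F$ be the corresponding cell of $\H_M$. List the values of $u$ at its vertices counterclockwise as $u^F=(u_j)$. The sides of $H_F$ have directions $\xi\zeta^j$, and we use the notation of Lemma \ref{lem fourier}. If $y_j$ is the vector from the center of $H_F$ to the midpoint of its $j$th side, then expanding the quadratic form $Q$ gives
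\[
|\Pi_F|=1+\sum_j\Im(\bar y_jf_j)+Q(u^F).
\]
Here $y_j=-i\xi\zeta^jd_0/2+O(|b|)$ and $|Q(u^F)|\le C\sum_j|f_j|^2$. Consequently
\[
\Big|\sum_jp_j\Big|\le C\,\big||\Pi_F|-1\big|+C\e\sum_j|f_j|.
\]
Now sum Lemma \ref{lem fourier} over the faces. Since $u$ is periodic and each edge is traversed once in each direction, $\sum_FQ(u^F)=0$. By \eqref{normal} and \eqref{areas},
\[
\sum_e|f_e|^2\le C\eta+C\e^2\sum_e|f_e|^2.
\]
The constants do not depend on $\e$. Fixing $\e$ small proves \eqref{korn}.

\emph{Step four}: As $\|M^{-1}\|\le2$, every class in $\LL/\Lambda'$ has a representative $z'$ that is a sum of at most $CD$ shortest vectors of $\LL$. By \eqref{korn} and the triangle inequality, $\sum_z|u(z+z')-u(z)|^2\le CD^2\eta$. Average over $z'$, and let $v$ be the mean of $u$ on the black vertices. Using \eqref{korn} once more for the white vertices, together with $D\ge1$, we find
\[
\sum_F|\Pi_F\Delta(v+H_F)|^2\le C\sum_z|u(z)-v|^2\le CD^2\eta.
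\]
With \eqref{areas} and \eqref{PHM}, this gives
\[
\sum_F|\E(h_F)\Delta(v+H_F)|^2\le CD^2\big(\l N+\de-P(\H_M)\big).
\]
Let $\de$ decrease to $P(\E)-\l N$. Along a subsequence, $M$ and the labeling are constant and $v$ converges in $\T$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor exact}]
If $|b|=m_0$, then $P(\H_M)\le\l N+\l Nm_0^2/2\le\l N+\de_0$. Theorem \ref{thm small} therefore applies to every tiling whose perimeter is at most $P(\H_M)$, and gives the first assertion.

Now let $N=2xy$ and $\Lambda=\sqrt N\,\Z[i]$. For admissible $M$ we have $M^{-1}z=\bar az-b\bar z$, so the points $z_1=\sqrt N(\bar a-b)$ and $z_2=i\sqrt N(\bar a+b)$ belong to $\LL$. The number $z_1^2+z_2^2=-4N\bar ab$ belongs to $d_0^2\,\Z[\om]$, and it is nonzero because $i\notin\mathbb Q(\om)$. Thus $4N|b|\sqrt{1+|b|^2}\ge d_0^2$.

Since $x^2-3y^2=1$, equality holds for $z_1=xd_0$ and $z_2=i\sqrt3\,yd_0$. This choice is admissible, because $\sqrt3\,d_0^2=2$. It therefore realizes $m_0$, and $Nm_0^2\le C/N\le\de_0$ for $n$ large. As $\l d_0=2$, its perimeter is $\l N|a|=\sqrt N(x+y\sqrt3)$. Rescale to the unit torus.
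\end{proof}

\section{Proof of Theorem \ref{thm main}, Theorem \ref{thm arith} and Theorem \ref{thm scales}}\label{sec end}

We use the elementary bounds $\sqrt3s^2/2\le N\le\pi D^2$ and $D\le CN/s$.

\begin{proof}[Proof of Theorem \ref{thm main}]
If $s\le\l$, cut $\T$ along $N$ equally spaced closed geodesics of length $s$. This tiling has $P(\E)=sN\le\l N$ and $\alpha(\E)>0$, which proves the last assertion.

Assume $s>\l$ and, after a rotation, $\Lambda\subset\LL$. The smallest nonzero lengths in $\LL$ are $d_0$, $\l$ and $2d_0$, so $s\ge2d_0>2$. Write $m=m(\T)$.

\emph{Step one}: We prove \eqref{main l2}. The sum in \eqref{main l2} is at most $4N\le4\pi D^2$, so the inequality holds if $P(\E)>\l N+\de_0$. Otherwise apply Theorem \ref{thm small}. If $b=0$, it gives \eqref{main l2} directly. If $b\ne0$, it gives $P(\E)-\l N\ge cN|b|^2\ge cNm^2$, which again suffices. The lower bound in \eqref{main} follows by the Cauchy--Schwarz inequality.

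\emph{Step two}: We show that $\k(\T)\le C/(ND)^2$. Let $\H=\H_{\rm Id}$. Take $k$ orthogonal to a shortest vector of $\Lambda$, with $|k|=2\pi s/N\le C/D$. The function $e^{ik\cdot z}$ is $\Lambda$-periodic. It is not constant on $\LL$, because $0<|k|d_0<2\pi$. Its conjugate thus has zero mean on every translate of $\LL/\Lambda$, and so
\begin{equation}\label{char}
\sum_{z\in\LL/\Lambda}\big|e^{ik\cdot(z_0+z)}-\beta\big|\ge N\qquad\text{for all }z_0,\beta\in\C.
\end{equation}
One of the three families of parallel edges of $\H$ has a normal $\nu$ with $|\nu\cdot ik|\ge|k|/2$. Integrate \eqref{char} over $z_0$ in an edge of this family. We find that one of the two fields $u=\cos(k\cdot z)\,ik/|k|$ and $u=\sin(k\cdot z)\,ik/|k|$ satisfies
\[
S:=\min_{v\in\C}\int_{\pa\H}|(u-v)\cdot\nu|\ge cN.
\]

The map ${\rm Id}+tu$ is an area-preserving diffeomorphism of $\T$. Let $\E_t$ be the image of $\H$. The first variation of the length of $\H$ vanishes, so $P(\E_t)-\l N\le Ct^2|k|^2N$. There are finitely many labeled honeycombs up to translation. Hence, as $t\to0^+$ on the fixed torus, the honeycomb nearest to $\E_t$ is a translate of $\H$ by $O(t)$, and $\alpha(\E_t)=tS+o(t)$. Testing \eqref{CM} with $\E_t$ gives $\k(\T)\le C|k|^2/N^2$.

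\emph{Step three}: We show that $\k(\T)\le Cm^2/N^2$. By step two we may assume $m\le1/10$. Take an admissible $M$ with $|b|=m$. By \eqref{PHM} it is enough to prove $\alpha(\H_M)\ge cN$.

Let $\H'$ be any honeycomb of $\T$, and let $\LL'$ be its lattice of translations. Then $M\LL\ne\LL'$. Otherwise $M$, whose norm is less than $\sqrt3$, would map shortest vectors to shortest vectors and would be a rotation. The two lattices have the same covolume, so there is $z\in M\LL\setminus\LL'$. After doubling $z$ repeatedly, we may assume $\dist(z,\LL')\ge d_0/4$.

By compactness, each cell of $z+\H'$ then overlaps two adjacent cells of $\H'$, each in an area at least $c$. These are different chambers. Let $\bar\d$ denote the minimum of $\d$ over labelings. Since $z+\H_M=\H_M$ up to labeling,
\[
cN\le\bar\d(z+\H',\H')\le\bar\d(z+\H',z+\H_M)+\bar\d(\H_M,\H')=2\,\bar\d(\H_M,\H').\qedhere
\]
\end{proof}

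\begin{proof}[Proof of Theorem \ref{thm arith}]
\emph{Step one}: Let $z_1,z_2$ be a positively oriented basis of $\Lambda\subset g\LL$. For admissible $M$,
\begin{equation}\label{eis}
z_1\,M^{-1}z_2-z_2\,M^{-1}z_1=b\,(\bar z_1z_2-z_1\bar z_2)=2iNb.
\end{equation}
The left side belongs to $gd_0^2\,\Z[\om]$, so $m(\T)\ge g/(\sqrt3N)$. Also $c\sqrt N\le D\le CN/g$. Theorem \ref{thm main} now gives (i); for $\T_{p,p}$ take $g=p/2$.

For (ii), let $z_1=qd_0$ and $z_2=i\sqrt3\,(p/2)d_0$, and define $M$ by $M^{-1}z_1=z_2$ and $M^{-1}z_2=-z_1$. This map is admissible, and \eqref{eis} gives $2N|b|=|z_1^2+z_2^2|=d_0^2$. Hence $m(\T_{p,q})=1/(\sqrt3N)$, and (ii) follows. Geometrically, the torus is so close to a square that the honeycomb turned by a right angle almost fits.

\emph{Step two}: To prove (iii) we may assume that $\e$ is small. Since $D\le CX$, Theorem \ref{thm main} shows that every exceptional torus has an admissible map with $0<|b|\le C\e/X$. The vectors
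\[
v=q\,(\bar a-b,1),\qquad w=\tfrac32p\,(\bar a+b,1)
\]
belong to the lattice $V=\Z[\om]\times\Z\subset\mathbb R^3$, and they determine $(p,q)$. Their lengths are comparable to $X$, and they form a nonzero angle at most $C\e/X$. They are orthogonal for the form $\langle(z,t),(z',t')\rangle=\Re(\bar zz')-tt'$.

Write $v=gv'$ and $w=hw'$, with $g,h$ positive integers and $v',w'$ primitive in $V$. Then $c\le|v'\times w'|\le CX/(gh)$. We count the pairs with $h\le g$, the other case being symmetric. For them $g\le CX$ and $h\le\min\{g,C\sqrt X\}$.

The vector $v'=(z,t)$ satisfies $1\le t\le3X/g$ and $||z|-t|\le C\e/g$. The number of points of $\Z[\om]$ in a centered disk of radius $r\ge1$ is $2\pi r^2/\sqrt3+O(r^{2/3})$, by the classical estimate of Sierpi\'nski and van der Corput (see \cite{Hu}). So for given $g$ there are at most $C(\e X^2g^{-3}+(X/g)^{5/3})$ choices of $v'$.

Given $v'$ and $h$, the vector $w'$ belongs to the plane lattice $\{y\in V:\langle v',y\rangle=0\}$. Because $v'$ is primitive, this lattice has covolume at least $c|v'|\ge cX/g$. Also $|w'|\le CX/h$, and $w'$ is within $C\e/h$ of the line $\mathbb Rv'$. These conditions define a symmetric convex subset of that plane with area at most $C\e X/h^2$. If its lattice points are collinear, at most two are primitive. Otherwise, triangulating their convex hull bounds their number by $C$ times the area divided by the covolume. So there are at most $C(1+\e g/h^2)$ choices of $w'$.

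Summing over $h$ and $g$, the number of exceptional tori is at most
\[
C\sum_{g\le CX}\Big(\frac{\e X^2}{g^3}+\Big(\frac Xg\Big)^{5/3}\Big)\big(\min\{g,\sqrt X\}+\e g\big)\le C\e X^2+CX^{11/6}.\qedhere
\]
\end{proof}

For the last proof we use the rigidity estimate of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM}, combined with Poincar\'e's inequality. If $B$ is a disk of radius $r$ and $\Phi\in W^{1,2}(B;\C)$, there is an orientation-preserving rigid motion $\rho$ with
\begin{equation}\label{fjm}
\int_B|\Phi-\rho|^2\le Cr^2\int_B\dist(\nabla\Phi,SO(2))^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm scales}]
Let $\de>P(\E)-\l N$. Apply Proposition \ref{prop net} with $\e=\e_0$, and lift $\Gamma$ to the plane. Call $x$ \emph{regular} if $B=B_{R+5}(x)$ meets only good faces and vertices of degree three.

If $B$ meets a face $F$, then either $x\in F$ or $B$ meets an edge of $F$. Edges have length at most $3$, so the set of such $x\in\T$ has area at most $|F|+Ck_FR^2$. By \eqref{net2} and \eqref{bad}, the non-regular points of $\T$ have total area at most $CR^2\de$. Moreover $\alpha_R\le2$ everywhere. We shall prove that for regular $x$
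\begin{equation}\label{local}
\alpha_R(\E;x)^2\le C\,S(x),\qquad S(x):=\sum_{\overline F\subset B}G(F).
\end{equation}
Since $\int_\T S\le CR^2\de$, this gives $\int_\T\alpha_R^2\le CR^2\de$, and the theorem follows.

Identify each closed face meeting $B$ with a unit-area regular hexagon, by an orientation-preserving homeomorphism with constant speed on the edges. These maps give $B$ an atlas whose transition maps are orientation-preserving symmetries of the planar honeycomb. As $B$ is simply connected, there is a continuous developing map $\psi:B\to\C$. It maps each closed face contained in $B$ onto a cell of the planar honeycomb, preserving vertices and orientation.

By Lemma \ref{lem quad} and \eqref{good}, each such face has an orientation-preserving rigid motion $\rho_F$ with $|\rho_F-\psi|^2\le CG(F)$ at its vertices. Using also \eqref{ellipse} and $|F\Delta\E(h_F)|=2(|F|-\mu(F))+1-|F|$, we get
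\begin{equation}\label{cell}
|\rho_F(F)\Delta\psi(F)|^2+|F\Delta\E(h_F)|^2\le CG(F).
\end{equation}
If $F$ and $F'$ share an edge, comparison at its two endpoints gives
\[
|\rho_F-\rho_{F'}|^2+|\nabla\rho_F-\nabla\rho_{F'}|^2\le C\big(G(F)+G(F')\big)
\]
within distance $5$ of $F$.

Let $\varphi$ be a fixed mollifier supported in $B_1(0)$, and set $\Phi=\sum_F(\varphi*1_F)\rho_F$ on $B'=B_{R+2}(x)$. At most $C$ faces meet a unit disk centered in $B'$, and they are connected to each other through common edges. The last estimate therefore gives
\[
\sum_F\int_{F\cap B'}|\Phi-\rho_F|^2+|\nabla\Phi-\nabla\rho_F|^2\le CS(x).
\]
By \eqref{fjm} there is a rigid motion $\rho$ with $\sum_F\int_{F\cap B'}|\rho_F-\rho|^2\le CR^2S(x)$.

Each face meeting $B_R(x)$ lies in $B'$ and contains a disk of radius $1/4$. Since $\rho_F-\rho$ is affine, $\sup_F|\rho_F-\rho|^2\le C\int_F|\rho_F-\rho|^2$. Let $\K$ be the image of the planar honeycomb under $\rho^{-1}$, and set
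\[
\beta_F=|F\Delta\rho^{-1}(\psi(F))|+|F\Delta\E(h_F)|.
\]
By \eqref{cell}, $\sum\beta_F^2\le CR^2S(x)$, the sum being over the at most $CR^2$ faces meeting $B_R(x)$. For $y\in F$ outside a set of area at most $\beta_F$, we have $|\E[y]\Delta\K[y]|\le\beta_F$. Hence $\alpha_R(\E;x)\le CR^{-2}\sum\beta_F$, and \eqref{local} follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}\label{rem R}
To see that the factor $R^{-2}$ is optimal, take $R=10n$ and a torus $\T_{p,q}$ with $p\ge4$ and $q$ a multiple of $2n$. Let $\E_t$ be the image of $\H=\H_{\rm Id}$ under ${\rm Id}+tu$, where $u(z)=i\sin(\pi\Re z/(nd_0))$. Then $P(\E_t)-\l N\le Ct^2N/R^2$. As $t\to0^+$, an optimal $\K$ differs from $\H$ by a rigid motion of size $O(t)$, so
\[
\liminf_{t\to0^+}\frac{\alpha_R(\E_t;x)}t\ge\frac c{R^2}\inf_{f\text{ affine}}\int_{\pa\H\cap B_{R-2}(x)}|(u-f)\cdot\nu|\ge\frac c{R^2}\int_{\pa\H\cap B_{R/2}(x)}|u\cdot\nu|\ge c.
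\]
The middle inequality holds because the second difference with step $nd_0\in\LL$ annihilates $f$ and multiplies $u$ by $-4$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BL} V. Bonnaillie-No\"el and C. L\'ena, \emph{Spectral minimal partitions for a family of tori}, arXiv:1503.04545.
\bibitem{BCG} A. Braides, S. Conti and A. Garroni, \emph{Density of polyhedral partitions}, Calc. Var. Partial Differential Equations 56 (2017), article 28.
\bibitem{CDM} M. Caroccia, K. DeMason and F. Maggi, \emph{On the emergence of almost-honeycomb structures in low-energy planar clusters}, arXiv:2501.05373.
\bibitem{CM} M. Caroccia and F. Maggi, \emph{A sharp quantitative version of Hales' isoperimetric honeycomb theorem}, arXiv:1410.6128.
\bibitem{CL} M. Cicalese and G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012), 617--643.
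\bibitem{Co} J. Corneli, P. Holt, G. Lee, N. Leger, E. Schoenfeld and B. Steinhurst, \emph{The double bubble problem on the flat two-torus}, arXiv:math/0308262.
\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. 55 (2002), 1461--1506.
\bibitem{H} T. C. Hales, \emph{The honeycomb conjecture}, Discrete Comput. Geom. 25 (2001), 1--22.
\bibitem{Hu} M. N. Huxley, \emph{Area, lattice points, and exponential sums}, Oxford University Press, 1996.
\bibitem{MS1} C. B. Muratov and T. M. Simon, \emph{Wigner crystallization in the plane}, arXiv:2612.00414.
\bibitem{MS2} C. B. Muratov and T. M. Simon, \emph{Rigidity of the Abrikosov lattice}, arXiv:2612.10083.
\bibitem{NN} F. Nobili and M. Novaga, \emph{Lattice tilings with minimal perimeter and unequal volumes}, arXiv:2406.12461.
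\bibitem{PP} A. Pluda and M. Pozzetta, \emph{Minimizing properties of networks via global and local calibrations}, Bull. Lond. Math. Soc. (2023), doi:10.1112/blms.12908.
\end{thebibliography}

\end{document}
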